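\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}
\title{Arithmeticity and exact synthesis for algebraic quantum gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20G30; Secondary 11E57, 81P68}
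\keywords{Arithmetic groups, unitary groups, quantum circuits.}

\begin{abstract}
We prove that the Clifford+$T$ gates, together with finitely many arbitrary $k$-qubit gates with algebraic entries, generate an $S$-arithmetic group modulo scalars on $k+3$ or more qubits. As a consequence of the diagonal case, for every $m$ divisible by $8$ the Clifford-cyclotomic circuits of degree $m$ realize exactly the unitary matrices over $\Z[1/2,\zeta_m]$, with a single ancilla on two or more qubits. This solves a problem of Dinh and Ross.
\end{abstract}

\maketitle

This note determines the groups generated by a large class of quantum gates. The results are stated in the first two sections and proved in the third.

\section{Groups generated by algebraic gates}

A gate on $k\geq 1$ qubits is a unitary operator on $(\C^2)^{\otimes k}$. The Clifford+$T$ gates are
\begin{equation*}
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
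T=\begin{pmatrix}1&0\\0&\zeta_8\end{pmatrix},\qquad
CX=I_2\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation*}
where $\zeta_m=e^{2\pi i/m}$. Their entries generate the ring $D=\Z[1/\sqrt2,i]$. For a subring $R$ of $\C$ stable under conjugation, $U_N(R)$ is the group of unitary matrices with entries in $R$, and $SU_N(R)$ is its subgroup of determinant $1$.

\begin{definition}
Let $\cG$ be a finite set of gates. The \textbf{circuit group} $\Gamma_n(\cG)$ is the subgroup of $U(2^n)$ generated by the Clifford+$T$ gates and the gates of $\cG$, each applied to any choice of qubits. The \textbf{ring} $R(\cG)$ is generated by $D$ and the products $g_{ab}\overline{g_{cd}}$ of two entries of a same gate $g\in\cG$.
\end{definition}

B. Giles and P. Selinger \cite[Lemma 7]{GS}, extending the one-qubit theorem of \cite{KMM}, showed that
\begin{equation}\label{GS}
\Gamma_n(\emptyset)\supset SU_{2^n}(D).
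\end{equation}
Thus one can tell from the entries of a matrix whether it is computed by a Clifford+$T$ circuit. In general a gate set may instead generate a thin group, that is, a Zariski dense subgroup of infinite index in an $S$-arithmetic group (see \cite{Sa,IJKLZ,EP}). For extensions of Clifford+$T$, three extra qubits rule this out:

\begin{theorem}\label{thm1}
(Arithmeticity of circuit groups) Let $\cG$ be a finite set of gates on at most $k$ qubits, with algebraic entries. Assume that either:
\begin{itemize}
\item $n\geq k+3$, or
\item the gates of $\cG$ are diagonal and $n\geq\max(k,3)$.
\end{itemize}
Then $\Gamma_n(\cG)$ contains $SU_{2^n}(R(\cG))$, and modulo scalars the index is finite.
\end{theorem}

The bound on $n$ depends neither on the degree nor on the height of the entries. Earlier results of this type concern particular gate sets: some subsets of Clifford+$T$ circuits in \cite{AGR}, and the cyclotomic families reviewed in Section \ref{cyclo}. When the gates themselves are defined over $R(\cG)$, we get a complete description at once:

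\begin{corollary}\label{cor1}
Assume moreover that the gates of $\cG$ have their entries in $R(\cG)$. Then $\Gamma_n(\cG)$ consists of the matrices in $U_{2^n}(R(\cG))$ whose determinant lies in the group generated by the determinants of the generators.
\end{corollary}

For example, adding the gate $\diag(1,\frac{3+4i}5)$ to Clifford+$T$ yields all of $SU_{2^n}(\Z[1/10,\zeta_8])$ for $n\geq3$.

Behind Theorem \ref{thm1} lies a generation theorem for arithmetic groups:

\begin{theorem}\label{thm2}
Let $A\supset D$ be a finitely generated subring of $\Qb\subset\C$ stable under conjugation, and let $\theta$ be an algebraic number with $|\theta|=1$. For $N\geq8$, the group $SU_N(A[\theta,\theta^{-1}])$ is generated by $SU_N(A)$ and the single matrix $\diag(\theta,\theta^{-1},1,\dots,1)$.
\end{theorem}

For isotropic groups, statements of this kind follow from generation by unipotent elements (see \cite{Ve} and the references there). Our groups contain no non-trivial unipotent element. We show that Suslin's method of localization and patching \cite{Su} can nevertheless be applied to them. To do so we lift unit vectors over $A[\theta,\theta^{-1}]$ to polynomial unit vectors, by means of sums of four squares of polynomials, and we factor the lifts with denominators prime to a given prime.

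\section{Clifford-cyclotomic circuits}\label{cyclo}

Let $m$ be a multiple of $8$ and $R_m=\Z[1/2,\zeta_m]$.

\begin{definition}
A \textbf{Clifford-cyclotomic circuit} of degree $m$ is a product of the gates $H$, $CX$ and $T_m=\diag(1,\zeta_m)$. A matrix $U\in U(2^n)$ is \textbf{realized with $r$ ancillas} if there is such a circuit $C$ on $n+r$ qubits with $C(|0\rangle^{\otimes r}\otimes v)=|0\rangle^{\otimes r}\otimes Uv$ for all $v$.
\end{definition}

Such a matrix has its entries in $R_m$. On one qubit and without ancillas the converse fails unless $m$ is $8$, $16$ or $24$, as conjectured by P. Sarnak \cite{Sa} and proved in \cite{IJKLZ} after the work of \cite{FGKM}. With ancillas, M. Amy, A. Glaudell, S. Kelso, W. Maxwell, S. Mendelson and N. Ross \cite{AGKMMR} proved the converse for $m=2^k$ and asked about other degrees. L. Dinh and N. Ross \cite{DR} treated $m=3\cdot2^k$. In both papers the number of ancillas grows with $k$. M. Deaconu \cite{De} recently reduced it to one for $m=2^k$, and obtained ancilla-free descriptions as well as analogues for qudits. Dinh and Ross ask in \cite[Section 8]{DR} for which $m$ the converse holds, and how many ancillas are then needed. We have:

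\begin{theorem}\label{thm3}
(Exact synthesis in all degrees) Let $m$ be any multiple of $8$.
\begin{enumerate}
\item For $n\geq3$, the circuits of degree $m$ on $n$ qubits are exactly the matrices $U\in U_{2^n}(R_m)$ such that $\det U$ is a power of $\zeta_m^{2^{n-1}}$.
\item For $n\geq2$, every matrix in $U_{2^n}(R_m)$ is realized with one ancilla, and some are not realized without it. Every matrix in $U_2(R_m)$ is realized with two ancillas.
\end{enumerate}
\end{theorem}

This follows from Corollary \ref{cor1}. Indeed the gates have finite order and $T$ is a power of $T_m$, so the circuits form the group $\Gamma_n(\{T_m\})$, whose ring is $R_m$. On $n\geq3$ qubits $H$ and $CX$ have determinant $1$, and $T_m$ has determinant $\zeta_m^{2^{n-1}}$. This gives (1). If $n\geq2$ and $U\in U_{2^n}(R_m)$, then $U\oplus U^{-1}$ is a circuit by (1), and it realizes $U$ with one ancilla. For $n=1$ apply this to $I_2\otimes U$. Finally, on $n\geq2$ qubits every circuit has a power of $\zeta_m^2$ as its determinant, so $\diag(\zeta_m,1,\dots,1)$ needs an ancilla.

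The assumption $8\mid m$ cannot simply be dropped. The circuits also make sense for $m\equiv4\pmod 8$, with $\zeta_8H$ in place of $H$, but exact synthesis fails for $m=4p^a$ with $p$ an odd prime, even with ancillas \cite{NC}.

\section{Proofs}

Throughout this section $\ell$ denotes an odd prime.

\subsection{Unitary groups over rings of algebraic numbers}

Call a ring $B$ \textit{admissible} if it is a finitely generated subring of $\Qb^{\,r}$ for some $r\geq1$, stable under coordinatewise conjugation and containing the diagonal copy of $D$. If $r=1$ we speak of an \textit{admissible domain}. A superscript $+$ denotes the fixed ring of the involution, so that $B=B^+\oplus iB^+$. The algebra $B\otimes\Q$ is a product of number fields, each stable under the involution, and $B$ has finite index in a product of rings of $S$-integers. Put
\begin{equation*}
B_\infty=B\otimes\R,\qquad B_\ell=B\otimes\Z_\ell,\qquad
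\widehat B_\ell=\varprojlim B/\ell^jB,\qquad \widehat B=\prod_\ell\widehat B_\ell .
\end{equation*}
The ring $\widehat B_\ell^+$ is a finite product of complete local rings with finite residue fields of characteristic $\ell$. For almost all $\ell$ these are discrete valuation rings. The ring $B_\ell$ is the product of $\widehat B_\ell$ and finitely many local fields. Moreover $B=(B\otimes\Q)\cap\widehat B$.

We use the form $\langle x,y\rangle=\sum x_j\overline{y_j}$ and write $|x|^2=\langle x,x\rangle$. A vector $x$ is a \textit{unit vector} if $|x|^2=1$, and then $r_x=1-2xx^*$ is the reflection in $x$. We denote by $SU_n(B,m)$ the principal congruence subgroup of level $m$. A matrix is \textit{supported} on a set $J$ of coordinates if it is the identity outside the block $J\times J$. The corresponding subgroups are written $SU_J$, and $SU_4\subset SU_n$ refers to the first four coordinates.

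Besides Witt's theorem we need three classical facts.

\smallskip
(SA) \textit{Strong approximation} \cite[Theorem 7.12]{PlR}. Let $W$ be a non-degenerate Hermitian space of dimension at least $3$ over $K(i)$, where $K$ is a number field not containing $i$. Then $SU(W)$ is isotropic at the dyadic places, hence dense in its group of adelic points away from those places. In particular, for $n\geq3$ the group $SU_n(B,m)$ is dense in $SU_n(B_\infty)\times\prod_\ell SU_n(B_\ell,m)$.

\smallskip
(HM) \textit{The Hasse--Minkowski theorem with weak approximation.} A non-degenerate quadratic form in at least four variables over a number field $K$, positive definite at all real places, represents every non-zero totally positive element. The representations are dense among those over $K\otimes\Q_\ell$.

\smallskip
(CS) \textit{If $B$ is admissible, a normal subgroup of $SU_4(B)$ which is non-central in each factor of $B\otimes\Q$ contains some $SU_4(B,m)$.} Suppose first that $B$ is a domain. The group $SU_4$ has rank at least $2$ at every finite place, so the subgroup has finite index by the normal subgroup theorem of Margulis \cite{Ma}. The congruence kernel is central and the group of rational points is simple modulo its center \cite[Theorems 9.24 and 9.5]{PlR}. The congruence kernel is then dual to the metaplectic kernel, which is trivial because $S$ contains a finite isotropic place \cite{PrR}. For general $B$, the group $SU_4(B)$ contains a product of congruence subgroups of the factors. Taking commutators, our subgroup meets each of these in a non-central normal subgroup, and the same theorems apply.

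\begin{lemma}\label{local}
Let $B$ be admissible and $\cO=\widehat B_\ell$.
\begin{enumerate}
\item For $n\geq2$, the groups $SU_n(\cO)$, $SU_n(B_\ell)$ and $SU_n(B_\infty)$ are transitive on unit vectors.
\item If $\cO^+$ is a product of discrete valuation rings and $n\geq3$, every vector in $\cO^n$ is orthogonal to a unit vector.
\item For $n\geq5$, the stabilizers of $e_1$ and $e_2$ generate $SU_n(\cO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over fields (1) is Witt's theorem, so we may assume that $\cO^+$ is local, with maximal ideal $\mathfrak m$. By Hensel's lemma every unit of $\cO^+$ is a norm from $\cO$, and every unimodular Hermitian module has an orthonormal basis. This gives (1).

In (2) the vector is a multiple of a unimodular vector, so it is orthogonal to a free direct summand of rank $n-1>n/2$. This summand is not totally isotropic modulo $\mathfrak m$. It therefore contains a vector of invertible norm, which we rescale.

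For (3), let $G_1,G_2$ be the two stabilizers. It is enough to move any unit vector $a$ to $e_1$. The argument for (2), applied over the residue field, gives a unit vector $c\perp e_2$ with $\langle a,c\rangle\in\mathfrak m\cO$. Moving $c$ to $e_1$ by $G_2$, we may assume that $a_1\in\mathfrak m\cO$. Then $e_1$ and $a$ span a unimodular submodule, so some unit vector is orthogonal to both. Moving it to $e_2$ by $G_1$, we get $a\perp e_2$, and then $a\in G_2e_1$.
\end{proof}

Unipotent elements do exist locally. Since $-1$ is a norm from $\Z_\ell[i]=\Z[i]\otimes\Z_\ell$, over this ring the planes spanned by $e_1,e_2$ and by $e_3,e_4$ have bases $f_1,f_{-1}$ and $f_2,f_{-2}$ made of isotropic vectors with $\langle f_a,f_{-a}\rangle=1$. For $a=\pm1$, $b=\pm2$ and $x\in B_\ell$ put
\begin{equation*}
X_{ab}(x)=1+xf_af_b^*-\overline xf_bf_a^*\in SU_4(B_\ell).
\end{equation*}
We have $X_{ab}(x+y)=X_{ab}(x)X_{ab}(y)$.

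\begin{lemma}\label{roots}
Let $B$ be admissible. The elements $X_{ab}(x)$ generate $SU_4(B_\ell)$, and $SU_4(B)$ is the normal closure of $SU_4(D)$.
\end{lemma}

\begin{proof}
The $X_{ab}$ are the short root groups of a quasi-split simply connected group. The commutator of $X_{ab}(x)$ and $X_{a,-b}(1)$ is $1+(\overline x-x)f_af_a^*$, and similarly for $f_b$, so they also generate the long root groups. Over a field the root groups generate the whole group. Over a local ring $\cO^+$ we are thus reduced to elements congruent to $1$ modulo the maximal ideal. These lie in the big cell, so only the torus remains. It is the product of the diagonal tori of two subgroups $SL_2(\cO)$ and $SL_2(\cO^+)$, and these are generated by their root groups because the rings are semilocal. This proves the first claim.

The closure in $\prod_\ell SU_4(B_\ell)$ of the normal closure of $SU_4(D)$ is normal and contains each $SU_4(\Z_\ell[i])$, by (SA). Conjugate $X_{ab}(1)$ and $X_{ab}(i)$ by the map $f_{\pm a}\mapsto\tau^{\pm1}f_{\pm a}$, where $\tau$ is a unit of $B_\ell^+$. This gives $X_{ab}(\tau)$ and $X_{ab}(i\tau)$. Every element of $B_\ell^+$ is a sum of two units, so the normal closure is dense. It is also open by (CS), hence equal to $SU_4(B)$.
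\end{proof}

\subsection{Generation by coordinate blocks}

In this subsection $B$ is an admissible domain and $L=B\otimes\Q$. The arguments are of the kind used for spin groups by Kneser \cite{Kn} and by Erovenko and Rapinchuk \cite{ER}.

\begin{lemma}\label{trans}
Let $n\geq4$, $m\geq1$, and let $x\in B^n$ be a unit vector. If a unit vector $y\in B^n$ is close enough to $x$ in $\widehat B_\ell^{\,n}$ for all $\ell\mid m$, then $y\in SU_n(B,m)x$. In particular $SU_n(B)$ is transitive on unit vectors.
\end{lemma}

\begin{proof}
For each $\ell$ there is $g_\ell\in SU_n(\widehat B_\ell,m)$ with $g_\ell x=y$. For $\ell\nmid m$ this is Lemma \ref{local}, and for $\ell\mid m$ the orbit of $x$ is open in the sphere. By Witt's theorem $y=g_0x$ with $g_0\in SU_n(L)$. Then $(g_0^{-1}g_\ell)_\ell$ is an adelic point of $SU(x^\perp)$. By (SA) there is $s\in SU(x^\perp)$ with $g_0s\in SU_n(\widehat B,m)$, that is, $g_0s\in SU_n(B,m)$.
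\end{proof}

\begin{lemma}\label{two}
Let $n\geq5$ and $m\geq1$. The stabilizers of $e_1$ and $e_2$ in $SU_n(B,m)$ generate a group containing $SU_n(B,m^k)$ for some $k$.
\end{lemma}

\begin{proof}
Call the stabilizers $G_1(m)$ and $G_2(m)$, and let $G$ be the group they generate. By (SA) and Lemma \ref{local}(3), the closure of $G$ in $SU_n(\widehat B)$ contains the factor $SU_n(\widehat B_\ell)$ for every $\ell\nmid m$. So it suffices to prove that $G$ is open in the congruence topology.

By (SA) there is $\gamma_0\in G_2(m)$ such that $a_0=\gamma_0e_1$ is not proportional to $e_1$. Let $P$ be the finite set of primes $\ell$ which divide $m$, or for which $\widehat B_\ell^+$ is not a product of discrete valuation rings. Let $\gamma\in SU_n(B,m)$ be close to $\gamma_0$ at the primes of $P$. We show that $\gamma\in G$.

Put $a=\gamma e_1$ and $W=\{e_1,a\}^\perp\subset L^n$, a space of dimension $n-2\geq3$. For every $\ell$ there is a unit vector $c_\ell\in\widehat B_\ell^{\,n}$ orthogonal to $e_1$ and $a$. For $\ell\notin P$ this is Lemma \ref{local}(2). For $\ell\in P$, note that $e_2$ is orthogonal to the non-degenerate plane spanned by $e_1$ and $a_0$. Projecting $e_2$ to $W$ and normalizing, we obtain $c_\ell$ close to $e_2$.

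By (HM) the space $W$ contains a unit vector, and we may take $c_\ell$ equal to it for almost all $\ell$. Witt's theorem and (SA) for $SU(W)$ now give a unit vector $c\in W\cap B^n$ close to $e_2$ at the primes of $P$. By Lemma \ref{trans}, $c=he_2$ with $h\in G_1(m^j)$, where $j$ is as large as we wish if $\gamma$ is close enough to $\gamma_0$. The vector $h^{-1}a$ is orthogonal to $e_2$ and close to $a_0$ at the primes dividing $m$. By Lemma \ref{trans} again, $h^{-1}a=h'a_0$ with $h'\in G_2(m)$. Hence $\gamma\in hh'\gamma_0G_1(m)\subset G$.
\end{proof}

\begin{corollary}\label{blocks}
Let $I\subset\{1,\dots,n\}$ with $1\leq\#I\leq n-3$. The groups $SU_J(B,m)$, where $J=I^c\cup\{j\}$ and $j\in I$, generate a group containing $SU_n(B,m^k)$ for some $k$. In particular, for $n\geq4$, the group $SU_n(B)$ is generated by elements supported on four coordinates.
\end{corollary}

\begin{proof}
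The case $\#I=1$ is trivial. Otherwise $n\geq5$. Choose two indices in $I$. By induction, applied after deleting either of them, our group contains the stabilizers of both basis vectors in some $SU_n(B,m^k)$. Now apply Lemma \ref{two}. For the last claim take $m=1$ and $\#I=n-3$.
\end{proof}

\subsection{Adjoining a phase}\label{phase}

In this subsection and the next one we fix an admissible domain $A$ and an element $\theta\in\Qb^{\,r}$ whose coordinates have modulus $1$. Put
\begin{equation*}
R=A[\theta,\theta^{-1}],\qquad F=A\otimes\Q,\qquad K=F^+,\qquad L=R\otimes\Q=F[\theta].
\end{equation*}
The ring $R$ is admissible. Let $\cT$ be the group of diagonal $7\times7$ matrices whose entries are powers of $\theta$. Let $E(m)$ be the group generated by all the $t\,SU_7(A,m)\,t^{-1}$ with $t\in\cT$, and let $E=E(1)$. Our theorems will be deduced from:

\begin{proposition}\label{key}
The group $E$ contains $SU_4(R)$.
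\end{proposition}

Write $A_{(\ell)}=F\cap A_\ell$ for the union of the rings $A[1/c]$ with $c$ prime to $\ell$. Let $\Lambda_\ell$ be the subgroup of $U_7(L)$ generated by $\cT$ and $U_7(A_{(\ell)})$. It contains $E$. The proof of Proposition \ref{key} uses three lemmas.

\begin{lemma}\label{dense}
The group $E\cap SU_4(R)$ is dense in $SU_4(R_\infty)\times\prod_\ell SU_4(R_\ell)$.
\end{lemma}

\begin{proof}
By (SA) the closure contains the $\cT$-conjugates of $SU_4(A_\infty)$ and of each $SU_4(A_\ell)$. Conjugation by $\diag(\theta,\theta,1,1)$ takes $X_{ab}(x)$ to $X_{ab}(\theta x)$. So the closure contains $X_{ab}(x)$ for all $x\in R_\ell$, hence $SU_4(R_\ell)$ by Lemma \ref{roots}. In the same way its Lie algebra at infinity contains $xe_je_k^*-\overline xe_ke_j^*$ for all $j\neq k$ and $x\in R_\infty$. These matrices generate the Lie algebra of $SU_4(R_\infty)$. That group is connected, being a product of copies of $SU(4)$ and $SL_4(\C)$.
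\end{proof}

\begin{lemma}\label{dilation}
(The dilation lemma) For $g\in\Lambda_\ell$ and $m$ prime to $\ell$, there is $m'$ prime to $\ell$ such that $gE(m')g^{-1}\subset E(m)$.
\end{lemma}

\begin{proof}
The set of $g$ having this property for all $m$ is closed under products and contains $\cT$. By Corollary \ref{blocks} for the rings $A[1/c]$, every element of $U_7(A_{(\ell)})$ is a product of elements supported on four coordinates. So assume that $g\in U_7(A_{(\ell)})$ is supported on $I$, with $\#I=4$.

Choose $c$ prime to $\ell$ such that $cg$ has entries in $A$. Then $g$ conjugates $SU_7(A,mc^2)$ into $SU_7(A,m)$. By Corollary \ref{blocks} there is a power $m'$ of $mc^2$ such that each element of $SU_7(A,m')$ is a product of elements $\gamma\in SU_J(A,mc^2)$ with $\#(I\cap J)=1$. Given such a $\gamma$ and $t\in\cT$, there is $t'\in\cT$ which agrees with $t$ on $J$ and is constant on $I$. It commutes with $g$, and therefore
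\begin{equation*}
g(t\gamma t^{-1})g^{-1}=g(t'\gamma t'^{-1})g^{-1}=t'(g\gamma g^{-1})t'^{-1}\in E(m).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lift}
(The lifting lemma) Every unit vector $a\in L^4\subset L^7$ which is close enough to $e_1$, both over $L\otimes\R$ and over $L\otimes\Q_\ell$, lies in $\Lambda_\ell e_1$.
\end{lemma}

We prove Lemma \ref{lift} in the next subsection.

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\ell$ and let $a\in R^4$ be a unit vector. By Lemmas \ref{local}(1) and \ref{dense}, an element of $E\cap SU_4(R)$ moves $a$ as close to $e_1$ as we wish. So $a\in\Lambda_\ell e_1$ by Lemma \ref{lift}, and $r_a\in\Lambda_\ell$. The products $r_ar_{a'}$ generate a normal subgroup of $SU_4(R)$ containing $\diag(-1,-1,1,1)$. By (CS) it contains a congruence subgroup. Together with Lemma \ref{dense} this gives
\begin{equation*}
SU_4(R)\subset\Lambda_\ell\qquad\text{for every }\ell.
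\end{equation*}

Now let $g\in SU_4(R)$ and $G=\{\gamma\in SU_4(A):g\gamma g^{-1}\in E\}$. By Lemma \ref{dilation}, for every $\ell$ the group $G$ contains a principal congruence subgroup of level prime to $\ell$. Thus $G$ is open, and by (SA) its closure contains every factor $SU_4(\widehat A_\ell)$. Hence $G=SU_4(A)$. As $g$ is arbitrary, $E$ contains the normal closure of $SU_4(A)$ in $SU_4(R)$. This is $SU_4(R)$ by Lemma \ref{roots}.
\end{proof}

\subsection{Polynomial unit vectors and the proof of the lifting lemma}

Extend the involution to $F[u,u^{-1}]$ by $\overline u=u^{-1}$. It is respected by the evaluation $u\mapsto\theta$. We shall complete a vector of polynomials to a unit vector and factor the result into loops of degree one. Over $\C$ both steps are familiar from loop groups and quantum signal processing \cite{PS,Ha}. We need them over $F$, with $\ell$-adic control. The first one is a version of Pourchet's criterion for sums of four squares \cite{Po}, with approximation.

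For $d\geq1$ put
\begin{equation*}
Q^0=\Big(\frac{1-u^d}{2\sqrt2},\frac12\Big),\qquad h^0=|Q^0|^2=\frac{4-u^d-u^{-d}}8 .
\end{equation*}

\begin{lemma}\label{complete}
Fix $d\geq1$ and an $\ell$-adic neighborhood of $Q^0$ among pairs of polynomials of degree at most $d$. Suppose $h=\overline h=\sum_{|j|\leq d}h_ju^j\in F[u,u^{-1}]$ is close enough to $h^0$ over $F\otimes\R$ and over $F\otimes\Q_\ell$. Then $h=|Q|^2$ for some $Q\in F[u]^2$ in this neighborhood.
\end{lemma}

\begin{proof}
Substitute $u=(X-i)/(X+i)$, with $\overline X=X$, and set
\begin{equation*}
p=(X^2+1)^dh\in K[X],\qquad q=(X+i)^dQ .
\end{equation*}
The map $Q\mapsto q$ is a linear bijection onto the pairs of polynomials in $X$ of degree at most $d$. Identify $F^2$ with the quaternion algebra $\HH=(-1,-1)_K$. Our equation becomes $\Nrd q=p$ with $q\in\HH[X]$.

Let $p^0,q^0$ correspond to $h^0,Q^0$. The polynomial $p^0\in\Q[X]$ has degree $2d$ and is positive on $\R$. It is separable, its roots being given by $u^d=2\pm\sqrt3$. So $p$ is separable of degree $2d$, and positive at every real place of $K$. By (HM) its leading coefficient is the norm of a quaternion $\ell$-adically close to the leading coefficient of $q^0$. Dividing on the left by these quaternions, we may assume that $p$, $p^0$ and $q^0$ are monic, and look for a monic $q$ of degree $d$.

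Put $Z=K[X]/(p)$ and $\HH_Z=\HH\otimes_KZ$. We claim that monic solutions $q$ correspond to left ideals $I\subset\HH_Z$, free of rank $2$ over $Z$, such that $1,X,\dots,X^{d-1}$ is an $\HH$-basis of $\HH_Z/I$. Indeed, for monic $q$ the characteristic polynomial of $X$ on $\HH[X]/\HH[X]q$ over $K$ is $(\Nrd q)^2$. If $\Nrd q=p$, this quotient is a $Z$-module, and it is free of rank $2$ because $p$ is separable. Conversely, given $I$, expressing $X^d$ in the basis yields a monic $q$ with $\HH[X]/\HH[X]q=\HH_Z/I$, whence $(\Nrd q)^2=p^2$. The same holds over each completion of $K$. There the basis condition is open and $q$ depends continuously on $I$.

The factors of $Z$ are totally imaginary fields containing $\sqrt2$, so their local degrees over $\R$ and $\Q_2$ are even. Hence $\HH_Z\simeq M_2(Z)$, and its left ideals of rank $2$ form the projective line $\mathbb P^1(Z)$. This is dense in $\mathbb P^1(Z\otimes\Q_\ell)$. It follows that the solutions over $K$ are dense among the solutions over $K\otimes\Q_\ell$.

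It remains to find a solution over $K\otimes\Q_\ell$ close to $q^0$. By the implicit function theorem, it suffices that the differential $s\mapsto\Trd(s\overline{q^0})$ map polynomials of degree $<d$ onto polynomials of degree $<2d$. Here the bar is quaternionic conjugation. Work modulo $p^0$, first allowing $s$ of any degree. The map is then onto $K[X]/(p^0)$, since $q^0$ is non-zero modulo each prime factor of the separable polynomial $p^0$. It vanishes on $\HH[X]q^0$, so we may replace $s$ by its remainder of degree $<d$.
\end{proof}

Consider the orthogonal vectors of $D^7$
\begin{equation*}
x=\Big(\frac12,0,0,0,\frac1{2\sqrt2},\frac1{2\sqrt2},\frac12\Big),\qquad
y=\frac{e_5-e_6}{2\sqrt2}.
\end{equation*}
We have $|x|^2=3/4$ and $|y|^2=1/4$. Thus $x+u^dy$ is a unit vector, and for $d\geq1$ its last two coordinates are $Q^0$.

\begin{lemma}\label{factor}
Fix $d\geq0$. If a unit vector $b\in F[u]^7$ of degree at most $d$ is $\ell$-adically close enough to $x+u^dy$, then $b(\theta)\in\Lambda_\ell e_1$.
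\end{lemma}

\begin{proof}
For $d=0$ we have $b\in A_{(\ell)}^7$, and Lemma \ref{trans} applies. Let $d\geq1$ and $b=\sum b_ju^j$. The coefficient of $u^d$ in $|b|^2=1$ gives $\langle b_d,b_0\rangle=0$.

Let $W$ be the plane with orthonormal basis $e_2,2y$, so that $y\in W$ and $x\in W^\perp$. By (HM) there are $y'\in W$ close to $y$ and $x'\in W^\perp$ close to $x$ with $|y'|^2=|b_d|^2$ and $|x'|^2=|b_0|^2$. The pairs $(x',y')$ and $(b_0,b_d)$ have the same Gram matrix, so some $s\in U_7(F)$ maps the first to the second. Both are close to the non-degenerate pair $(x,y)$, so over $F\otimes\Q_\ell$ there is such a map close to $1$. The stabilizer of $(x',y')$ is a unitary group, which has weak approximation by the Cayley transform. We may therefore take $s$ close to $1$, and in particular $s\in U_7(A_{(\ell)})$.

Let $\Pi$ be the orthogonal projection onto $sW$. It is conjugate under $U_7(A_{(\ell)})$ to a coordinate projection, so $1-\Pi+\theta^{-1}\Pi\in\Lambda_\ell$. Since $\Pi b_0=0$ and $\Pi b_d=b_d$, the unit vector $(1-\Pi+u^{-1}\Pi)b$ is a polynomial of degree at most $d-1$. It is close to $x+u^{d-1}y$, and we conclude by induction.
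\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Let $d=\dim_FL$. Write $a/2=P(\theta)$ with $P\in F[u]^4$ of degree $<d$. The vector $P$ depends linearly on $a$, so it is close to the constant $e_1/2$. Then
\begin{equation*}
h=1-|P|^2-\tfrac18|1+u^d|^2
\end{equation*}
is close to $h^0$. With $Q$ given by Lemma \ref{complete}, the unit vector $\big(P,\frac{1+u^d}{2\sqrt2},Q\big)$ is $\ell$-adically close to $x+u^dy$. By Lemma \ref{factor} the orbit $\Lambda_\ell e_1$ contains a unit vector $v=(a/2,z)$ with $z\in L^3$.

We remove $z$ by one step of Grover's iteration, which is exact for amplitude $1/2$ (see \cite{BBHT}). The reflection $r_v$ belongs to $\Lambda_\ell$, and $v'=(a/2,-z)$ belongs to $\Lambda_\ell e_1$. Since $\langle v',v\rangle=\frac14-\frac34=-\frac12$, we get $r_vv'=v'+v=(a,0)$.
\end{proof}

\subsection{From phases to arbitrary gates}

\begin{proof}[Proof of Theorem \ref{thm2}]
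Let $G$ be the group generated and $R=A[\theta,\theta^{-1}]$. Conjugating by signed permutation matrices, we see that $G$ contains all diagonal matrices of determinant $1$ whose entries are powers of $\theta$. As $N\geq8$, their first seven entries are arbitrary. So $G$ contains $E$, hence $SU_4(R)$ by Proposition \ref{key}, hence $SU_J(R)$ whenever $\#J=4$. Corollary \ref{blocks} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\Gamma=\Gamma_n(\cG)$ and $N=2^n$. By (\ref{GS}) we have $\Gamma\supset SU_N(A)$ for $A=D$. We enlarge the admissible domain $A$ in finitely many steps, keeping this inclusion, until $A=R(\cG)$.

Suppose first that the gates are diagonal. Then $R(\cG)$ is generated over $D$ by the ratios $\theta=g_{aa}/g_{bb}$. The commutator of $g$, acting on $n$ qubits, with a suitable signed transposition is $\diag(\theta,\theta^{-1},1,\dots,1)$ up to the order of the entries. By Theorem \ref{thm2} we may replace $A$ by $A[\theta,\theta^{-1}]$.

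Suppose now that $n\geq k+3$. Write $\C^N=\C^8\otimes V$, and regard $g\in\cG$ as an operator on $V$, so that $1\otimes g\in\Gamma$. Let $v$ and $w$ range over the unit vectors of $V$ of the form $e_j$, $(e_j+e_{j'})/\sqrt2$ or $(e_j+ie_{j'})/\sqrt2$. The matrices $vv^*$ span the full matrix algebra over $D$. Hence $R(\cG)$ is generated over $D$ by the real numbers
\begin{equation*}
\xi=|\langle gw,v\rangle|^2=\operatorname{tr}(vv^*\,g\,ww^*g^*).
\end{equation*}
We must show that $A$ may be replaced by $A[\xi]$. We may assume $\xi\neq1$, so that $v$ and $gw$ span a plane $W$.

Let $h=r_vr_{gw}$, and let $\theta$ be its restriction to $W$. It has determinant $1$ and trace $4\xi-2$, so $\theta+\theta^{-1}=4\xi-2$. Using an orthonormal eigenbasis, view $\theta$ as an element of $\Qb^{\,2}$. We are then in the situation of Subsection \ref{phase}, with $A[\xi]\subset R=A[\theta,\theta^{-1}]$.

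For $j\leq7$, the product $r_{e_j\otimes v}\,r_{e_8\otimes v}$ lies in $SU_N(D)$, and $r_{e_j\otimes gw}\,r_{e_8\otimes gw}$ is conjugate by $1\otimes g$ to an element of $SU_N(D)$. So $\Gamma$ contains the operator which acts as $h$ on $e_j\otimes V$ and $e_8\otimes V$, and trivially on the other six blocks. These operators, together with $SU_7(A)\otimes1$, preserve $\C^7\otimes W$, and the group they induce on it contains $E$. By Proposition \ref{key}, for every $\gamma\in SU_4(A[\xi])$ there is $\widetilde\gamma\in\Gamma$ which acts as $\gamma\otimes1$ on $\C^4\otimes W$.

For $\beta\in SU_4(A[\xi])$, let $\iota(\beta)$ act as $\beta$ on $\C^4\otimes v$ and trivially on its orthogonal complement. Then
\begin{equation*}
\widetilde\gamma\,\iota(\beta)\,\widetilde\gamma^{-1}=\iota(\gamma\beta\gamma^{-1}).
\end{equation*}
Thus $\iota^{-1}(\Gamma)$ is a normal subgroup of $SU_4(A[\xi])$. It contains $SU_4(D)$, so it is the whole group by Lemma \ref{roots}. An element of $SU_N(D)$ carries the vectors $e_j\otimes v$, $j\leq4$, to standard basis vectors. Conjugating further by signed permutations, we get $\Gamma\supset SU_J(A[\xi])$ whenever $\#J=4$. By Corollary \ref{blocks}, $\Gamma\supset SU_N(A[\xi])$, as required.

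In both cases $\Gamma\supset SU_N(R(\cG))$. Conjugation by each generator of $\Gamma$ preserves the ring $M_N(R(\cG))$. So the image of $\Gamma$ modulo scalars lies in the group of $R(\cG)^+$-points of the adjoint group of $SU_N$. The image of $SU_N(R(\cG))$ has finite index in that group, since isogenies map $S$-arithmetic groups to $S$-arithmetic groups \cite[Theorem 5.9]{PlR}.
\end{proof}

\begin{remark}
Our proof gives no bound on the length of the circuits. It also needs seven coordinates, and so says nothing about ancilla-free circuits on two qubits. In particular we do not know whether, for general $m$, the second ancilla in the one-qubit case of Theorem \ref{thm3} is necessary. For $m=2^k$ it is not, by \cite{De}.
\end{remark}

\end{document}
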